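\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}

\newcommand{\ctd}{\overline{\operatorname{td}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Godd}{\mathcal{G}^{\mathrm{odd}}}
\newcommand{\tor}[2]{G\langle #1,#2\rangle}

\title{Clustered coloring of graphs with excluded odd minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hickingbotham, Kang, Oum, Steiner and Wood conjectured that graphs with no odd $H$-minor can be colored with $2\,\ctd(H)-2$ colors such that all monochromatic components have bounded size, where $\ctd(H)$ is the connected tree-depth of $H$. They proved that $3\cdot 2^{\ctd(H)}-4$ colors suffice.

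We prove this conjecture up to an additive constant, by showing that
$$2\,\ctd(H)+9$$
colors suffice for every graph $H$. As $2\,\ctd(H)-2$ colors can be necessary, the leading constant is optimal. We do not obtain the exact conjectured value. The proof builds on Steiner's method of decomposing into maximal connected $2$-colorable pieces. The consequences include:
\begin{itemize}
\item in every class closed under odd minors, the clustered chromatic number is at most twice the defective chromatic number plus $11$,
\item excluding $H$ as an odd minor requires at most twice as many colors as excluding it as a minor, plus $11$.
\end{itemize}
\end{abstract}

\section{Preliminaries}

This section fixes notation and records two standard facts about tree-decompositions. Readers who know odd minors and clustered coloring can start with Section~\ref{sec:intro}.

Graphs are finite and simple. A non-empty set $X\subseteq V(G)$ is \emph{connected} if $G[X]$ is connected, and the \emph{components} of a set $X$ are the vertex-sets of the components of $G[X]$. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$.

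Colorings need not be proper. A coloring has \emph{clustering} $c$ if every monochromatic component has at most $c$ vertices, and \emph{defect} $d$ if every monochromatic component has maximum degree at most $d$. The \emph{clustered chromatic number} $\chi_\star(\GG)$ of a class $\GG$ is the least $k$ such that, for some $c$, all members of $\GG$ are $k$-colorable with clustering $c$. Replacing clustering by defect gives the \emph{defective chromatic number} $\chi_\Delta(\GG)$.

An \emph{odd $H$-model} in $G$ consists of disjoint trees $(T_v)_{v\in V(H)}$ in $G$, each with a proper coloring by the colors $1$ and $2$, such that for every $uv\in E(H)$ some edge between $T_u$ and $T_v$ is monochromatic. If there is one, $H$ is an \emph{odd minor} of $G$. The classes of graphs with no $H$-minor and with no odd $H$-minor are denoted by $\GG_H$ and $\Godd_H$. Thus $\GG_H\subseteq\Godd_H$.

Let $U_{1,n}:=K_1$, and let $U_{h+1,n}$ consist of $n$ disjoint copies of $U_{h,n}$ and a vertex adjacent to all of their vertices. The \emph{connected tree-depth} $\ctd(H)$ is the least $h$ such that $H$ is a subgraph of $U_{h,n}$ for some $n$.

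Let $(B_x)_{x\in V(T)}$ be a tree-decomposition. The \emph{adhesion sets at $x$} are the sets $B_x\cap B_{x'}$ with $xx'\in E(T)$, and the \emph{adhesion} is the largest size of such a set. The \emph{torso} of $x$ arises from $G[B_x]$ by turning all adhesion sets at $x$ into cliques. A connected set disjoint from $B_x$ has all its neighbors in $B_x$ inside one adhesion set.

The following is well known, see \cite{rs5}. The second property is obtained by rooting $T$ and closing a hitting set under lowest common ancestors.

\begin{observation}\label{obs:tree}
If a family of subtrees of a tree $T$ has no $\nu$ disjoint members, then some set $\mathcal Y$ of at most $2\nu$ nodes meets all members, and every component of $T-\mathcal Y$ has at most two neighbors in $\mathcal Y$.
\end{observation}

For $C,B\subseteq V(G)$, let $\tor{C}{B}$ be the graph on $C\cap B$ in which two vertices are adjacent if they are adjacent in $G$ or both have a neighbor in the same component of $C\setminus B$.

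\begin{observation}\label{obs:hit}
Suppose that $\tor{C}{B}$ has treewidth at most $w$. Let $\mathcal H$ be a family of connected subsets of $C$ that meet $B$, with no $\nu$ disjoint members. Then some set $X\subseteq C\cap B$ with $|X|\le 2\nu(w+1)$ meets all members of $\mathcal H$, and every connected subset of $C\setminus X$ that meets $B$ has at most $2(w+1)$ neighbors in $X$.
\end{observation}
\begin{proof}
Fix a tree-decomposition of $\tor{C}{B}$ of width at most $w$. If $M\subseteq C$ is connected and meets $B$, then $M\cap B$ is connected in $\tor{C}{B}$, so the bags meeting $M$ form a subtree. If two such sets intersect, then so do their subtrees, since the neighbors in $C$ of a component of $C\setminus B$ form a clique and hence lie in one bag. Apply Observation~\ref{obs:tree}, and let $X$ be the union of the chosen bags. If $M$ avoids $X$, then every neighbor of $M$ in $X$ is adjacent to $M\cap B$ in $\tor{C}{B}$. It therefore lies in one of the at most two chosen bags next to the component containing the subtree of $M$.
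\end{proof}

\section{Introduction}\label{sec:intro}

Hadwiger's conjecture \cite{hadwiger} asserts that graphs with no $K_t$-minor are properly $(t-1)$-colorable, and Gerards and Seymour proposed the same bound for graphs with no odd $K_t$-minor. The odd version was refuted by K\"uhn, Sauermann, Steiner and Wigderson \cite{kssw}, and a counterexample to the original was recently given in \cite{openai}. In contrast, the clustered version holds: Dujmovi\'c, Esperet, Morin and Wood \cite{demw} proved that $\chi_\star(\GG_{K_t})=t-1$.

For a general excluded graph $H$, the number of colors is governed by the connected tree-depth of $H$ and not by its order. Ossona de Mendez, Oum and Wood \cite{oow} showed that $\chi_\Delta(\GG_H)\ge\ctd(H)-1$. Liu \cite{liu} proved that equality holds and deduced $\chi_\star(\GG_H)\le 3\,\ctd(H)-3$. Norin, Scott, Seymour and Wood \cite{nssw} constructed graphs $H$ of arbitrarily large connected tree-depth with
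\begin{equation}\label{eq:lower}
\chi_\star(\GG_H)\ge 2\,\ctd(H)-2,
\end{equation}
and conjectured that no $H$ needs more colors.

Odd minors are harder to handle, since $\Godd_H$ contains all bipartite graphs as soon as $H$ has an odd cycle. Nevertheless, the same bound is expected.

\begin{conjecture}[Hickingbotham, Kang, Oum, Steiner and Wood \cite{hkosw}]\label{con:main}
Every graph $H$ satisfies $\chi_\star(\Godd_H)\le 2\,\ctd(H)-2$.
\end{conjecture}

This is the clustered part of Conjecture~2 in \cite{hkosw}. For complete graphs it is a theorem of Steiner \cite{improper}. For general $H$, the best published bound in terms of the tree-depth is $3\cdot 2^{\ctd(H)}-4$, proved in \cite{hkosw}.

\medskip

\paragraph{\textbf{New results.}} We establish Conjecture~\ref{con:main} up to an additive constant.

\begin{theorem}\label{thm:main}
Every graph $H$ satisfies $\chi_\star(\Godd_H)\le 2\,\ctd(H)+9$.
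\end{theorem}

By \eqref{eq:lower}, this determines the maximum of $\chi_\star(\Godd_H)$ over all graphs $H$ of a given connected tree-depth up to an additive error of $11$. Our proof does not close this last gap, so Conjecture~\ref{con:main} in its exact form remains open.

The starting point is the method by which Steiner \cite{hypergraphs} colors hypergraphs with an excluded minor; see also \cite{tamas,asymptotic}. He partitions the vertex-set into maximal connected $2$-colorable pieces, and uses maximality to turn adjacencies between pieces into a minor. Each piece counts once in the minor and twice in the coloring, which costs a factor of $2$. By \eqref{eq:lower} we must already spend two colors per level of $H$, and cannot afford this factor. We therefore use pieces that are attached to the rest of the graph through cutvertices. Maximality then gives paths of both parities between different pieces, while most uncolored parts see only one of the two colors of a piece. A weight function keeps track of the rate of two colors per level. Its most delicate use is to show that the large surface parts of a graph cost only a constant number of additional colors.

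Some other ingredients are borrowed. Hitting sets of bounded size in tree-decompositions are used for related purposes in \cite{nssw,hkosw,isw}. The alternative between many parity-breaking paths and a bipartite block goes back to Geelen, Gerards, Reed, Seymour and Vetta \cite{geelen}, and was applied to improper coloring by Kang and Oum \cite{kangoum}.

\medskip

\paragraph{\textbf{Applications.}} For classes excluding an odd minor, a result of Liu and Wood \cite{liuwood} gives $\chi_\star\le 3\chi_\Delta$, as noted in \cite{hkosw}. We determine the best possible factor, up to an additive term.

\begin{corollary}\label{cor:defect}
If a class $\GG$ is closed under taking odd minors, then $\chi_\star(\GG)\le 2\chi_\Delta(\GG)+11$. The factor $2$ cannot be decreased.
\end{corollary}

Steiner \cite{asymptotic} showed that in proper coloring, passing from $K_t$-minors to odd $K_t$-minors at most doubles the number of colors. We obtain a clustered analogue for every excluded graph.

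\begin{corollary}\label{cor:odd}
Every graph $H$ satisfies $\chi_\star(\Godd_H)\le 2\chi_\star(\GG_H)+11$.
\end{corollary}

\paragraph{\textbf{Structure of the paper.}} Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. The two corollaries are derived in Section~\ref{sec:applications}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix integers $h,n\ge 2$ and a graph $G$ with no odd $U_{h,n}$-minor. A \emph{constant} is a number that depends only on $h$ and $n$. Put
$$m:=2h-2,\qquad k:=m+11,\qquad s:=|V(U_{h,n})|,\qquad \ell:=2^{k+2}(n+k+2).$$
It suffices to find a $k$-coloring of $G$ whose clustering is bounded by a constant.

\medskip

\paragraph{\textbf{Bipartite pieces.}} Two vertices $u,v\notin M$ are \emph{flexible in $M$} if there are an odd and an even $u$--$v$-path whose interiors are non-empty and contained in $M$. A connected set $M$ disjoint from $Q$ is \emph{$Q$-rich} if some $s$ vertices of $Q$ are pairwise flexible in $M$.

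\begin{lemma}\label{lem:pieces}
Let $C$ be a connected set that is disjoint from $Q$ and not $Q$-rich. Then there are disjoint sets $P_1,\dots,P_r\subseteq C$ and a set $Z\subseteq Q\cap N(C)$ with $|Z|+r<s$ such that:
\begin{enumerate}
\item $G[P_i]$ is connected and bipartite, and every component of $C\setminus P_i$ has exactly one neighbor in $P_i$,
\item the vertices of $Z$ are pairwise flexible in $C$,
\item no vertex of $Q\setminus Z$ has a neighbor in $C\setminus(P_1\cup\dots\cup P_r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the spanning subgraph of $G[C]$ formed by the edges of its bipartite blocks, and call the vertex-sets of its components \emph{pieces}. All edges of a cycle lie in one block. Hence a path of $G[C]$ with both ends in a piece $P$ uses only edges of bipartite blocks and stays in $P$. It follows that every piece has property (1). In fact, the pieces are the maximal subsets of $C$ with this property.

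Any two vertices in different pieces are joined in $G[C]$ by paths of both parities. Indeed, a path between them meets some non-bipartite block in a subpath with distinct ends. By Menger's theorem these ends can be linked to an odd cycle of the block by two disjoint paths, so the subpath can be replaced by one of either parity.

Call $q\in Q\cap N(C)$ \emph{pure} if all its neighbors in $C$ lie in one side of the bipartition of one piece. Let $Z$ be the set of the other vertices of $Q\cap N(C)$, and let $P_1,\dots,P_r$ be the pieces containing neighbors of pure vertices. Then (3) holds. For each $i$ pick a pure vertex $q_i$ with a neighbor in $P_i$.

Let $q,q'$ be distinct vertices of $Z\cup\{q_1,\dots,q_r\}$. If they have neighbors in two different pieces, respectively, then they are flexible in $C$ by the above. Otherwise all their neighbors in $C$ lie in one piece. Then one of $q,q'$ belongs to $Z$ and has neighbors on both sides of this piece, so they are again flexible. This proves (2), and $|Z|+r<s$ since $C$ is not $Q$-rich.
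\end{proof}

\paragraph{\textbf{Gadgets and weights.}} The next definition describes the lower levels of an odd $U_{h,n}$-model, together with their connections to the upper levels.

\begin{definition}
Let $j\ge1$ and $I\subseteq V(G)$. A connected set $M$ disjoint from $I$ is a \emph{$(j,I)$-gadget} if
\begin{itemize}
\item the vertices of $I$ are pairwise flexible in $M$, and
\item $G[M]$ contains an odd $U_{j,n}$-model whose $2$-coloring can be extended to $I$ such that every vertex of $I$ has a monochromatic edge to every tree of the model.
\end{itemize}
\end{definition}

Gadgets exist only for $j<h$. A $(j,I)$-gadget is a $(j,I')$-gadget for all $I'\subseteq I$, and each of its connected supersets disjoint from $I$ is a $(j,I)$-gadget too.

\begin{lemma}\label{lem:root}
Let $Y$ be a connected set disjoint from $I$, where $|I|\le k+2$. Let $M_1,\dots,M_\ell$ be pairwise disjoint and disjoint from $Y$, where $M_i$ is a $(j,I\cup\{u_i\})$-gadget for some $u_i\in Y$. Then $Y\cup M_1\cup\dots\cup M_\ell$ is a $(j+1,I)$-gadget.
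\end{lemma}
\begin{proof}
The union is connected, and the vertices of $I$ are pairwise flexible in it. Properly $2$-color a spanning tree $T_0$ of $G[Y]$. After swapping the two colors in some gadgets, each $u_i$ has the same color in $T_0$ as in the coloring for $M_i$. At least $n+|I|$ of the gadgets induce the same coloring of $I$, and we fix this coloring. Use $n$ of them for the $n$ copies of $U_{j,n}$. All their trees have monochromatic edges to $T_0$ and to every vertex of $I$.

For each $z\in I$ take a further gadget $M_i$ of its own. As $u_i$ and $z$ are flexible in $M_i$, there is a $u_i$--$z$-path through $M_i$ whose last edge is monochromatic if its interior is colored alternately starting from $u_i$. Add this path without $z$ to $T_0$. The resulting tree represents the dominating vertex of $U_{j+1,n}$.
\end{proof}

Suppose now that some vertices of $G$ have been assigned colors from $\{1,\dots,k\}$. A set of colored vertices is \emph{rainbow} if its colors are distinct. The \emph{weight} of a $(j,I)$-gadget is $|I|+2j$.

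\begin{definition}
Let $Q$ be a set of colored vertices and let $C$ be disjoint from $Q$. The pair $(C,Q)$ is \emph{safe} if the following hold for every rainbow set $I\subseteq Q$ and every $j\ge1$.
\begin{itemize}
\item[(S1)] If $|I|+2j\ge m+2$, then $C$ contains no $(j,I)$-gadget.
\item[(S2)] If $|I|+2j\ge m+1$, then $C$ does not contain $\ell$ disjoint $(j,I)$-gadgets.
\end{itemize}
A connected set disjoint from $Q$ is \emph{$Q$-heavy} if it is $Q$-rich or is a $(j,I)$-gadget of weight at least $m+1$ for some rainbow $I\subseteq Q$.
\end{definition}

Connected supersets of $Q$-heavy sets are $Q$-heavy, as long as they avoid $Q$. Put $\nu(q):=2^q(h\ell+s^2)$.

\begin{lemma}\label{lem:safe}
\begin{enumerate}
\item If $(C,Q)$ satisfies \textup{(S2)} and $|Q|\le q$, then $C$ does not contain $\nu(q)$ disjoint $Q$-heavy sets.
\item Let $(C,Q)$ be safe, and give all vertices of a set $Y\subseteq C$ the same color. Then $(C\setminus Y,Q\cup Y)$ satisfies \textup{(S2)}. If $C'\subseteq C\setminus Y$ is connected and not $Q$-heavy, then $(C',Q\cup Y)$ is safe.
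\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise, either $\ell$ of the sets are gadgets for the same pair $(j,I)$, contradicting (S2), or the same $s$ vertices of $Q$ are pairwise flexible in $s^2$ of the sets. In the second case we can join these vertices pairwise by internally disjoint odd paths. This gives an odd $K_s$-minor and hence an odd $U_{h,n}$-minor.

(2) Suppose that $C\setminus Y$ contains $\ell$ disjoint $(j,I)$-gadgets of weight at least $m+1$, where $I\subseteq Q\cup Y$ is rainbow. By (S2) for $(C,Q)$ we have $I\not\subseteq Q$, so $I\cap Y=\{u\}$ for some $u$. By Lemma~\ref{lem:root}, $C$ contains a $(j+1,I\setminus\{u\})$-gadget. Its weight is at least $m+2$, contradicting (S1). Finally, if $C'$ contained a $(j,I)$-gadget of weight at least $m+2$ with $I\subseteq Q\cup Y$ rainbow, then $C'$ would be a $(j,I\setminus Y)$-gadget of weight at least $m+1$.
\end{proof}

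\paragraph{\textbf{A tree-decomposition of $G$.}} A graph $J$ is \emph{$\theta$-almost embedded} if it is the union of a graph $J_0$ drawn in a surface of Euler genus at most $\theta$ and at most $\theta$ pairwise disjoint graphs, called \emph{vortices}, of the following kind. The vortices are assigned disjoint closed discs. The disc of a vortex meets the drawing exactly in the vertices $u_1,\dots,u_p$ that the vortex shares with $J_0$, and these lie on its boundary in this order. The vortex has a path-decomposition $(W_1,\dots,W_p)$ with $u_i\in W_i$ and $|W_i|\le\theta$. Vertices in no vortex are \emph{interior}. All edges at an interior vertex belong to $J_0$.

Let $x$ be a node of a tree-decomposition, equipped with a set $A_x\subseteq B_x$ of size at most $\theta$.
\begin{itemize}
\item The node is \emph{$\theta$-bipartite} if $B_x\setminus A_x$ induces a bipartite graph and every adhesion set at $x$ has at most one vertex outside $A_x$. Here all vertices of $B_x\setminus A_x$ are called interior.
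\item The node is \emph{$\theta$-embedded} if its torso minus $A_x$ is a subgraph of a $\theta$-almost embedded graph, and every adhesion set at $x$ contains at most three interior vertices of this graph.
\end{itemize}

We use four known results.

\begin{theorem}[Demaine, Hajiaghayi and Kawarabayashi \cite{dhk}; see also \cite{tazari}]\label{thm:dhk}
For every graph $H$ there is $\theta$ such that every graph with no odd $H$-minor has a tree-decomposition of adhesion at most $\theta$ in which every node is $\theta$-bipartite or has a torso with no $K_\theta$-minor.
\end{theorem}

\begin{theorem}[Robertson and Seymour \cite{rs16}, in the form of {\cite[Theorem~4]{dkmw}}]\label{thm:rs}
For every $t$ there is $\theta$ such that every graph with no $K_t$-minor has a tree-decomposition of adhesion at most $\theta$ in which every node is $\theta$-embedded.
\end{theorem}

\begin{theorem}[Dvo\v r\'ak and Norin \cite{dn}; see also \cite{demw}]\label{thm:four}
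For every $g$ there is $c$ such that every graph of Euler genus at most $g$ is $4$-colorable with clustering $c$.
\end{theorem}

The fourth combines the grid theorem \cite{rs5} with a result of Geelen, Richter and Salazar \cite{grs}, by which a large wall in a fixed surface has a large subwall drawn in a disc. Prescribed points can be avoided by passing to one of many disjoint subwalls.

\begin{theorem}\label{thm:wall}
For all $g,p,q$ there is $w$ with the following property. Let a graph of treewidth at least $w$ be drawn in a surface of Euler genus at most $g$, and let at most $q$ points of the surface be marked. Then the graph contains a wall of height $p$ whose perimeter bounds a closed disc containing the wall and no marked point.
\end{theorem}

For a node $x$ of a tree-decomposition of $G$, put $\Gamma_x:=\tor{V(G)}{B_x}-A_x$. This is a subgraph of the torso of $x$.

\begin{lemma}\label{lem:structure}
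For some constant $\theta$, the graph $G$ has a tree-decomposition $(B_x)_{x\in V(T)}$ of adhesion at most $\theta$ in which every node $x$ is $\theta$-bipartite, or is $\theta$-embedded and such that $\Gamma_x$ is $2$-connected.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:dhk} to $G$, and let $\theta_1$ be the resulting constant. Let $\theta_2\ge\theta_1$ be as in Theorem~\ref{thm:rs} for $t=\theta_1+2$. Consider a node $x$ whose torso has no $K_{\theta_1}$-minor. For every adhesion set $S$ at $x$, add to the torso $3\theta_2+3$ new vertices with neighborhood $S$. As $S$ is a clique of size at most $\theta_1$, the new graph has no $K_{\theta_1+2}$-minor. Decompose it by Theorem~\ref{thm:rs}.

For each $S$, choose a node $y$ of this decomposition whose bag contains $S$. We claim that $S$ contains at most three vertices that are interior for $y$. If $S$ lies in a second bag, then it lies in an adhesion set at $y$ and we are done. Otherwise the bag of $y$ contains all new vertices added for $S$, and at least $2\theta_2+3$ of them are outside $A_y$. Three interior vertices in $S$ would then give a drawing of $K_{3,2\theta_2+3}$ in a surface of Euler genus at most $\theta_2$, contrary to Euler's formula.

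Now delete the new vertices, substitute this decomposition for $x$, and attach each former edge at $x$ to the node chosen for its adhesion set. Doing so for all such $x$ gives a tree-decomposition of $G$ of adhesion at most $\theta_2+1$ in which all nodes are $\theta_2$-bipartite or $\theta_2$-embedded. Among all decompositions with these properties, choose one that minimizes $\sum 3^{|B_z|}$, where the sum is over the bags with more than $\theta_2+2$ vertices.

Suppose that $x$ is $\theta_2$-embedded, $|B_x|>\theta_2+2$, and $\Gamma_x$ is not $2$-connected. Then $\Gamma_x$ has a separation $(V_1,V_2)$ of order at most $1$ in which neither side contains the other. The neighbors outside $A_x$ of a component of $G-B_x$ form a clique of $\Gamma_x$. Hence $G$ has a separation $(U_1,U_2)$ with $U_i\cap B_x=A_x\cup V_i$ and $U_1\cap U_2=A_x\cup(V_1\cap V_2)$. Take two copies of the decomposition, intersect the bags of the $i$-th copy with $U_i$, and join the two copies of $x$ by an edge. The new adhesion set has at most one vertex outside $A_x$, so all required properties are preserved. Each bag is replaced either by two proper subsets, or by itself and a set of size at most $\theta_2+1$. The former happens for $B_x$, so the sum decreases, a contradiction.

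Finally put $\theta:=\theta_2+2$, and regard nodes with $|B_x|\le\theta$ as $\theta$-bipartite with $A_x:=B_x$.
\end{proof}

We fix $\theta$ and this tree-decomposition from now on.

\medskip

\paragraph{\textbf{Coloring a large bag.}} Let $y\in V(T)$, and let $D$ be a connected set of uncolored vertices which meets $B_y$ and avoids $A_y$, and whose neighbors are all colored. The components of $D\setminus B_y$ are the \emph{lobes} of $D$. A lobe $L$ is \emph{harmless} if all its neighbors in $D$ are interior for $y$, and the following hold for every rainbow $I\subseteq N(D)$, every $S\subseteq N(L)\cap D$ and every $j\ge1$.
\begin{itemize}
\item[(H1)] If $|I|+|S|+2j\ge m+2$, then $L$ contains no $(j,I\cup S)$-gadget.
\item[(H2)] If $|I|+|S|+2j\ge m+1$, then $L$ does not contain $\ell$ disjoint $(j,I\cup S)$-gadgets.
\end{itemize}
All other lobes are \emph{harmful}. A harmless lobe $L$ has at most three neighbors in $D$, and $(L,N(L))$ will be safe however these are colored.

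Let $F_D$ be the set of interior vertices of $D\cap B_y$ with no neighbor in a harmful lobe. Then $G[F_D]$ is bipartite or has Euler genus at most $\theta$, so Theorem~\ref{thm:four} applies to it. Let $D^-$ be obtained from $D$ by removing $F_D$ and all harmless lobes.

\begin{lemma}\label{lem:flat}
For every $q$ there is $w(q)$, depending only on $q$, $h$ and $n$, such that the following holds. If $|N(D)|\le q$ and $(D,N(D))$ satisfies \textup{(S2)}, then $\tor{D^-}{B_y}$ has treewidth at most $w(q)$.
\end{lemma}
\begin{proof}
The idea is that a large wall of vertices next to harmful lobes would supply an additional level for many disjoint gadgets. We first extract these gadgets.

\smallskip

\textbf{Claim 1.} Let $L$ be a harmful lobe whose neighbors in $D$ are all interior. Then one of the following holds.
\begin{enumerate}[(i)]
\item $L\cup(N(L)\cap D)$ contains an $N(D)$-heavy set.
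\item There are $S\subseteq N(L)\cap D$ with $|S|\ge2$, a rainbow set $I\subseteq N(D)$ and $j'$ with $|I|+2j'\ge m-1$, such that $(L\cup S)\setminus\{f\}$ contains a $(j',I\cup\{f\})$-gadget for every $f\in S$.
\end{enumerate}

\begin{proof}[Subproof]
Let $I,S,j$ violate (H1) or (H2), and recall that $|S|\le3$. If (H1) is violated, then (i) holds for $|S|\le1$, and (ii) holds with $j'=j$ for $|S|\ge2$. Suppose that (H2) is violated. If $S=\emptyset$, then (i) holds. If $|S|=1$, then $L\cup S$ contains a $(j+1,I)$-gadget by Lemma~\ref{lem:root}, and (i) holds. If $|S|=2$, then (ii) holds with $j'=j$. If $|S|=3$, then given $f\in S$ we apply Lemma~\ref{lem:root} with $Y=\{f'\}$ for some $f'\in S\setminus\{f\}$. This yields (ii) with $j'=j+1$.
\end{proof}

Put $\Theta:=\tor{D^-}{B_y}$, a subgraph of $\Gamma_y$. If $y$ is $\theta$-bipartite, then every vertex of $\Theta$ is the only neighbor in $D$ of some harmful lobe, and this lobe satisfies (i). Lemma~\ref{lem:safe}(1) then gives $|V(\Theta)|<\nu(q)$.

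So let $y$ be $\theta$-embedded, with almost embedded graph $J$. Obtain $\Theta_0$ from $\Theta\cap J_0$ by adding, for each vortex, the path $u_1\dots u_p$ along the boundary of its disc. Replacing every $u_i$ by $W_i$ in the bags of a tree-decomposition of $\Theta_0$ gives a tree-decomposition of a supergraph of $\Theta$, as in \cite{grohe}. It thus suffices to bound the treewidth of $\Theta_0$. Suppose that it is sufficiently large in terms of $q,h,n$.

Mark a point inside each vortex disc. Among the vertices drawn in the surface, mark those in $N(D)$, and those adjacent to a component of $G-B_y$ that meets $N(D)$. At most $\theta(q+1)$ points are marked. Theorem~\ref{thm:wall} gives a large wall of $\Theta_0$ in a disc $\Delta$ with no marked point. The inside of a vortex disc avoids the perimeter of the wall and contains a marked point. Hence all vertices drawn in the interior of $\Delta$ are interior vertices of $J$.

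Call a vertex of $\Gamma_y$ \emph{central} if it and all its neighbors in $\Gamma_y$ are drawn in the interior of $\Delta$. By the choice of the marks, every central vertex $v\in D$ has two properties:
\begin{itemize}
\item every neighbor $v'$ of $v$ in $\Gamma_y$ lies in $D$, and $vv'\in E(G)$ or some lobe is adjacent to both,
\item every lobe adjacent to $v$ has at most three neighbors in $D$, all of them interior.
\end{itemize}

Put $t:=\nu(q)+2^qh\ell^2$. In the wall, choose cycles $O_1,\dots,O_t$ bounding disjoint closed discs in $\Delta$, a vertex $v_i$ inside each $O_i$, and a path $\Lambda$, such that:
\begin{itemize}
\item $v_i$ and all its neighbors in $\Gamma_y$ lie strictly inside $O_i$,
\item $\Lambda$ meets $O_1,\dots,O_t$ in this order, each in a subpath, and has no vertex strictly inside any of them,
\item all vertices of $\Gamma_y$ on $\Lambda$, or on or inside some $O_i$, are central.
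\end{itemize}
For this, take $\Lambda$ along a row far from the perimeter, and let $O_i$ be the second of two disjoint nested cycles around $v_i$.

As $v_i\notin F_D$, it is adjacent to a harmful lobe $L_i$. The set $N_i:=N(L_i)\cap D$ lies strictly inside $O_i$, so the sets $L_i\cup N_i$ are pairwise disjoint. By Lemma~\ref{lem:safe}(1), fewer than $\nu(q)$ of the lobes $L_i$ satisfy (i). Hence $\ell^2$ of them satisfy (ii) with the same $I$ and $j'$, and with sets $S_i\subseteq N_i$. We only consider these indices $i$ from now on.

Since $\Gamma_y$ is $2$-connected, it contains two disjoint paths from $V(O_i)$ to $N_i$, each meeting these sets only in its ends. As $|N_i\setminus S_i|\le1$, one of them, say $\Pi_i$, ends in a vertex $f_i\in S_i$. This path stays in the disc bounded by $O_i$, and so all its vertices lie in $D$. Let $M_i\subseteq(L_i\cup S_i)\setminus\{f_i\}$ be a $(j',I\cup\{f_i\})$-gadget.

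Split the $\ell^2$ indices into $\ell$ groups of $\ell$ consecutive ones. For each group, take the union of its cycles $O_i$, its paths $\Pi_i$, and a minimal subpath of $\Lambda$ meeting these cycles. This gives $\ell$ disjoint connected subgraphs of $\Gamma_y$. For each of their edges that is not an edge of $G$, add a lobe adjacent to both ends. Such a lobe has at most three neighbors in $D$, so it is added for only one group. It is none of the lobes $L_i$, because $f_i$ is the only vertex of $N_i$ in these subgraphs.

We have obtained $\ell$ disjoint connected subsets of $D$ that avoid all $M_i$, each containing the vertices $f_i$ of its group. By Lemma~\ref{lem:root}, $D$ contains $\ell$ disjoint $(j'+1,I)$-gadgets. Their weight is at least $m+1$, which contradicts (S2).
\end{proof}

\paragraph{\textbf{The coloring.}} We can now put everything together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
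Define constants in the following order:
$$q_1:=s+3\theta,\quad q_2:=s+q_1+\theta,\quad q_3:=q_2+4\theta\nu(q_2)^2,\quad w:=w(q_3),\quad q_4:=q_3+2(w+1).$$
Given a partial $k$-coloring of $G$, an \emph{instance} $(C,Q_1,Q_2,R,B)$ consists of a connected set $C$ of uncolored vertices, a partition of the colored neighbors of $C$ into sets $Q_1,Q_2,R$, and a set $B$ that is empty or a bag. With $Q:=Q_1\cup Q_2$, we require:
\begin{itemize}
\item[(I1)] $(C,Q)$ is safe, and $C$ is not $Q_1$-rich.
\item[(I2)] At most $m+3$ colors appear on $Q_1$, and at most four on each of $Q_2$ and $R$. If $R\ne\emptyset$, then at most one color appears on $Q_2$.
\item[(I3)] $|Q_1|\le s+q_4$, $|Q_2|\le q_4$ and $|Q_2\setminus B|\le q_1$.
\item[(I4)] $\tor{C}{B}$ has treewidth at most $w$, and all neighbors of vertices of $C\setminus B$ lie in $C\cup Q$.
\end{itemize}
We prove the following by induction on $|C|$, for a suitable constant $\eta$.

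\smallskip

\emph{For every instance, the coloring can be extended to $C$ such that $G[C]$ has clustering $\eta$ and no edge between $C$ and a previously colored vertex is monochromatic.}

\smallskip

This implies the theorem. Indeed, a $(j,\emptyset)$-gadget has weight $2j\le m$, so $(C,\emptyset,\emptyset,\emptyset,\emptyset)$ is an instance for every component $C$ of the uncolored graph $G$.

Let an instance be given. Below, \emph{heavy} means $Q$-heavy. By (I1), (I3) and Lemma~\ref{lem:safe}(1), the number of disjoint heavy sets in $C$ is bounded by a constant. By (I2), at most $m+8$ colors appear on $Q\cup R$. Choose three other colors $\alpha,\beta_1,\beta_2$.

\medskip

\paragraph{\textbf{Step 1: the pieces.}} Apply Lemma~\ref{lem:pieces} to $C$ and $Q_1$, obtaining $P_1,\dots,P_r$ and $Z$, and put $K:=P_1\cup\dots\cup P_r$. For every rainbow $I\subseteq Z$, the set $C$ is a $(1,I)$-gadget. By (S1), at most $m-1$ colors appear on $Z$. Moreover,
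\begin{equation}\label{eq:old}
\text{all neighbors in $Q$ of vertices of $C\setminus K$ lie in $Z\cup Q_2$.}
\end{equation}

Delete from $G[C]$ the edges of $G[P_1],\dots,G[P_r]$, and call the vertex-sets of the resulting components \emph{branches}. Every connected subset of $C\setminus K$ lies in one branch, together with all its neighbors in $C$. By Lemma~\ref{lem:pieces}(1), a branch contains at most one vertex of each $P_i$. Also, for $i\ne j$ at most one branch meets both $P_i$ and $P_j$, as otherwise the component of $C\setminus P_i$ containing $P_j$ would have two neighbors in $P_i$.

Pick any $v_0\in C$. A branch is \emph{bad} if it is heavy, contains $v_0$, or contains at least two vertices of $K$. Otherwise it is \emph{good}. The number of bad branches is bounded by a constant. Let $X_0$ consist of $v_0$ and the vertices of $K$ in bad branches. Give $X_0$ the color $\alpha$, and color each $P_i\setminus X_0$ with $\beta_1,\beta_2$ according to the bipartition of $P_i$. An edge between two different pieces lies in a bad branch, so $K\setminus X_0$ is properly colored.

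\medskip

\paragraph{\textbf{Step 2: heavy sets meeting $B$.}} Let $C_1$ be the union of the bad branches minus $X_0$. Apply Observation~\ref{obs:hit} to $\tor{C}{B}$ and the heavy subsets of $C_1$ that meet $B$. Let $X_1$ be the intersection of the resulting set with $C_1$, and give $X_1$ the color $\alpha$.

Let $E$ be a component of $C_1\setminus X_1$. It has at most $s$ neighbors in $X_0$. If $E$ meets $B$, then it is not heavy and has at most $2(w+1)$ neighbors in $X_1$. If $E$ avoids $B$, then it has at most $\theta$ neighbors in $B$, and in particular in $X_1$.

\medskip

\paragraph{\textbf{Step 3: the other heavy sets.}} Do the following for every heavy component $E$ of $C_1\setminus X_1$. Their number is bounded by a constant.

As $E$ avoids $B$, (I4) and \eqref{eq:old} give $N(E)\subseteq Z\cup Q_2\cup X_0\cup X_1$. At most $|Z|+r+1\le s$ vertices of $N(E)$ lie in $Z\cup X_0$, at most $q_1$ in $Q_2\setminus B$, and at most $\theta$ in $B$. Hence $|N(E)|\le q_2$. Every heavy subset of $E$ is $(Q\cap N(E))$-heavy, so there are no $\nu(q_2)$ disjoint ones.

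Apply Observation~\ref{obs:tree} to the subtrees of $T$ formed by the bags meeting these heavy sets, and let $\mathcal Y$ be the resulting set of nodes. Let $X_2$ consist of the vertices of $E$ that lie in $A_y$ for some $y\in\mathcal Y$, or in the adhesion set of the first edge of the path from one node of $\mathcal Y$ to another. Then $|X_2|\le\theta|\mathcal Y|^2\le4\theta\nu(q_2)^2$. Give $X_2$ the color $\alpha$.

Let $D$ be a component of $E\setminus X_2$. All its neighbors are colored, and $|N(D)|\le q_3$. If $D$ meets no bag $B_y$ with $y\in\mathcal Y$, then it is not heavy and has at most $2\theta$ neighbors in $X_2$. In this case we do nothing further.

Suppose that $D$ meets $B_y$, where $y\in\mathcal Y$. By the choice of $X_2$, the set $D$ avoids $A_y$ and all other bags indexed by $\mathcal Y$, and all its neighbors in $X_2$ lie in $B_y$. In particular, every heavy subset of $D$ meets $B_y$. By Lemma~\ref{lem:safe}(2), applied to the vertices of $C$ colored $\alpha$ so far, $(D,N(D))$ satisfies (S2). So by Lemma~\ref{lem:flat}, $\tor{D^-}{B_y}$ has treewidth at most $w$.

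Apply Observation~\ref{obs:hit} to this graph and the heavy subsets of $D^-$. Call the resulting set $X_3$, taking it empty if there are no such subsets, and give it the color $\alpha$. At most $m+3$ colors appear on $Z\cup Q_2$. Choose four other colors, different from $\alpha$, and use them to color $G[F_D]$ with constant clustering by Theorem~\ref{thm:four}.

\medskip

Let $X$ be the set of all vertices that received $\alpha$ in these three steps. Only boundedly many of the sets $X_3$ are non-empty, so $|X|$ is bounded by a constant. No edge from a newly colored vertex to a previously colored vertex is monochromatic. The sets $F_D$ have no edges to each other or to $K\setminus X_0$. Hence every new monochromatic component is a single vertex, lies in $X$, or lies in one set $F_D$. Choose $\eta$ as a constant bound on their size.

\medskip

\paragraph{\textbf{Step 4: the new instances.}} The uncolored vertices of $C$ are partitioned into connected sets $C'$ of five types, none of which is heavy:
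\begin{enumerate}[(a)]
\item components of the good branches minus $K$,
\item components of $C_1\setminus X_1$ that are not heavy,
\item sets $D$ from Step~3 that meet no bag indexed by $\mathcal Y$,
\item components of the sets $D^-\setminus X_3$,
\item harmless lobes of the other sets $D$ from Step~3.
\end{enumerate}
The only edges between two of these sets join a set of type (d) to one of type (e). We first color the sets of types (a)--(d) by induction, and then those of type (e). Each is smaller than $C$, since $v_0$ is colored. It remains to show that each $C'$ belongs to an instance when its turn comes.

Put $Q_1':=N(C')\cap Q$. For types (a) and (b), let $B':=B$ and $R':=N(C')\cap R$. For type (d), let $B':=B_y$ and $R':=N(C')\cap F_D$. For types (c) and (e), let $B':=R':=\emptyset$. In all cases let $Q_2'$ consist of the remaining colored neighbors of $C'$.

For type (a), $Q_2'$ is at most one vertex of $K$. For types (b)--(d) we have $Q_2'\subseteq X$. For type (e), $Q_2'$ consists of vertices of $X$ and at most three vertices of $D$. By \eqref{eq:old}, $Q_1'\subseteq Z\cup Q_2$, so at most $m+3$ colors appear on $Q_1'$. This proves (I2).

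Since $C'$ is not heavy, it is not $Q_1'$-rich. For types (a)--(d), the pair $(C',Q_1'\cup Q_2')$ is safe by Lemma~\ref{lem:safe}(2) with $Y=Q_2'$. For type (e) it is safe by (H1) and (H2). This proves (I1).

We have $|Q_1'|\le|Z|+|Q_2|\le s+q_4$. The estimates from Steps~2 and~3 give the following upper bounds, which prove (I3).
$$\begin{array}{c|ccccc}
 & \text{(a)} & \text{(b)} & \text{(c)} & \text{(d)} & \text{(e)}\\ \hline
|Q_2'| & 1 & s+\theta+2(w+1) & s+3\theta & q_3+\max\{\theta,2(w+1)\} & s+2\theta\\
|Q_2'\setminus B'| & 1 & s & s+3\theta & s+\theta & s+2\theta
\end{array}$$
Here we may assume that $w\ge\theta$, by increasing the function in Lemma~\ref{lem:flat}.

Finally, (I4) is inherited from $C$ for types (a) and (b). For types (c) and (e), all neighbors of $C'$ are colored and lie in $Q_1'\cup Q_2'$. For type (d), the treewidth bound is inherited from $D^-$. Moreover, every vertex of $C'\setminus B_y$ lies in a harmful lobe, so it has no neighbor in $F_D$ or in a harmless lobe. This verifies (I4) and completes the induction.
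\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Clustered versus defective coloring}
The graphs $U_{h,n}$ are the standard obstructions to defective coloring, and this is all that we need.

\begin{proof}[Proof of Corollary~\ref{cor:defect}]
We may assume that $d:=\chi_\Delta(\GG)$ is finite. Choose $n$ such that all members of $\GG$ are $d$-colorable with defect $n-1$. In any coloring of $U_{j+1,n}$ with defect $n-1$, one of the $n$ copies of $U_{j,n}$ avoids the color of the dominating vertex. By induction, every coloring of $U_{d+1,n}$ with defect $n-1$ uses at least $d+1$ colors. Thus $U_{d+1,n}\notin\GG$, and no member of $\GG$ contains it as an odd minor. Theorem~\ref{thm:main} yields $\chi_\star(\GG)\le2(d+1)+9$.

For the graphs $H$ in \eqref{eq:lower}, the class $\GG_H$ is closed under taking odd minors, and Liu's theorem \cite{liu} gives $\chi_\star(\GG_H)\ge2\chi_\Delta(\GG_H)$. As $\chi_\Delta(\GG_H)$ is unbounded for these graphs, the factor $2$ is optimal.
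\end{proof}

\subsection{Odd minors versus ordinary minors}
Here we combine Theorem~\ref{thm:main} with the lower bound from \cite{oow}.

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
We have $\ctd(H)-1\le\chi_\Delta(\GG_H)\le\chi_\star(\GG_H)$. Therefore
$$\chi_\star(\Godd_H)\le2\,\ctd(H)+9\le2\chi_\star(\GG_H)+11.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{dhk} E.~D. Demaine, M.~Hajiaghayi and K.~Kawarabayashi. Decomposition, approximation, and coloring of odd-minor-free graphs. \emph{Proc. SODA 2010}, 329--344.

\bibitem{dkmw} R.~Diestel, K.~Kawarabayashi, T.~M\"uller and P.~Wollan. On the excluded minor structure theorem for graphs of large tree-width. \emph{J. Combin. Theory Ser. B} 102 (2012).

\bibitem{demw} V.~Dujmovi\'c, L.~Esperet, P.~Morin and D.~R. Wood. Proof of the clustered Hadwiger conjecture. \emph{Proc. FOCS 2023}, 1921--1930. arXiv:2306.06224.

\bibitem{dn} Z.~Dvo\v r\'ak and S.~Norin. Islands in minor-closed classes. I. Bounded treewidth and separators. arXiv:1710.02727.

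\bibitem{geelen} J.~Geelen, B.~Gerards, B.~Reed, P.~Seymour and A.~Vetta. On the odd-minor variant of Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B} 99 (2009), 20--29.

\bibitem{grs} J.~F. Geelen, R.~B. Richter and G.~Salazar. Embedding grids in surfaces. \emph{European J. Combin.} 25 (2004).

\bibitem{grohe} M.~Grohe. Local tree-width, excluded minors, and approximation algorithms. \emph{Combinatorica} 23 (2003).

\bibitem{hadwiger} H.~Hadwiger. \"Uber eine Klassifikation der Streckenkomplexe. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 88 (1943).

\bibitem{hkosw} R.~Hickingbotham, D.~Y. Kang, S.~Oum, R.~Steiner and D.~R. Wood. Clustered colouring of odd-$H$-minor-free graphs. arXiv:2308.15721.

\bibitem{isw} F.~Illingworth, A.~Scott and D.~R. Wood. Product structure of graphs with an excluded minor. \emph{Trans. Amer. Math. Soc. Ser. B} 11 (2024).

\bibitem{kangoum} D.~Y. Kang and S.~Oum. Improper colouring of graphs with no odd clique minor. \emph{Combin. Probab. Comput.} 28 (2019).

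\bibitem{kssw} M.~K\"uhn, L.~Sauermann, R.~Steiner and Y.~Wigderson. Disproof of the odd Hadwiger conjecture. Preprint, 2025.

\bibitem{liu} C.-H. Liu. Defective coloring is perfect for minors. \emph{Combinatorica} 44 (2024).

\bibitem{liuwood} C.-H. Liu and D.~R. Wood. Clustered coloring of graphs excluding a subgraph and a minor. arXiv:1905.09495.

\bibitem{tamas} T.~M\'esz\'aros and R.~Steiner. Complete minors in digraphs with given dichromatic number. arXiv:2101.04590.

\bibitem{nssw} S.~Norin, A.~Scott, P.~Seymour and D.~R. Wood. Clustered colouring in minor-closed classes. \emph{Combinatorica} 39 (2019).

\bibitem{openai} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, 2026.

\bibitem{oow} P.~Ossona de Mendez, S.~Oum and D.~R. Wood. Defective colouring of graphs excluding a subgraph or minor. \emph{Combinatorica} 39 (2019).

\bibitem{rs5} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41 (1986).

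\bibitem{rs16} N.~Robertson and P.~D. Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89 (2003).

\bibitem{asymptotic} R.~Steiner. Asymptotic equivalence of Hadwiger's conjecture and its odd minor-variant. \emph{J. Combin. Theory Ser. B} 155 (2022).

\bibitem{hypergraphs} R.~Steiner. Coloring hypergraphs with excluded minors. arXiv preprint, June 2022.

\bibitem{improper} R.~Steiner. Improved bound for improper colorings of graphs with no odd clique minor. arXiv:2203.02766.

\bibitem{tazari} S.~Tazari. Faster approximation schemes and parameterized algorithms on $H$-minor-free and odd-minor-free graphs. arXiv:1004.3392.

\end{thebibliography}

\end{document}
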